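\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Zhu}{Zhu}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\vac}{|0\rangle}
\newcommand{\wz}{\widetilde{\zeta}}
\newcommand{\wj}{\widetilde{\jmath}}
\newcommand{\wh}{\widetilde{h}}
\newcommand{\wn}{\widetilde{\nu}}
\newcommand{\wphi}{\widetilde{\varphi}}
\newcommand{\md}[1]{\langle #1\rangle}

\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
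\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{ }
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Jacobi invariance of topological $N=2$ characters]
{Jacobi invariance of characters of topological $N=2$ vertex algebras via Appell--Lerch sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\begin{nolabel}
Let $V$ be a rational $C_2$-cofinite vertex operator algebra. Zhu \cite{zhu} proved that the
trace functions of the simple $V$-modules converge, that they are conformal blocks on the
elliptic curve $\C/(\Z+\Z\tau)$, and that after normalisation they span a representation of
$SL(2,\Z)$. Heluani and Van Ekeren \cite{hve} found a supersymmetric counterpart. There $V$ is a
topologically twisted $N=2$ vertex algebra, and the traces record the charge $J_0$ as well as the
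energy $L_0$. The curve becomes a supercurve $E_{\tau,\alpha}$ with two even moduli
$(\tau,\alpha)\in\HH\times\C$, and the modular group becomes the Jacobi group
$SL(2,\Z)\ltimes\Z^2$.
\end{nolabel}

\begin{nolabel}
This article gives a short direct proof of their main theorem \cite[1.2]{hve}, in the following
slightly stronger form. We put $q=e^{2\pi i\tau}$ and $y=e^{2\pi i\alpha}$. The remaining
notation is recalled in Sections \ref{sec:va} and \ref{sec:curves}.

\begin{thm*}
Let $V$ be a rational $C_2$-cofinite topological $N=2$ vertex algebra of central charge $C$, and
let $M$ run over its simple modules.
\begin{enumerate}
\item For every $v\in V$ the series
\[ \varphi_M(v)=\str_M o(v)\,q^{L_0}y^{J_0} \]
converges absolutely and locally uniformly on $\HH\times\C$. At every $(\tau,\alpha)$ the
functional $\varphi_M$ is a conformal block on $E_{\tau,\alpha}$.

\item The conformal blocks form a holomorphic vector bundle on $\HH\times\C$, on which
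\[
\nabla=d+\frac1{2\pi i}\int\wz(t)\Bigl(Y[\wh,t,\zeta]\,d\tau
+2\pi i\,\zeta\,Y[\wj,t,\zeta]\,d\alpha\Bigr)[dt\,d\zeta]
\]
induces a flat connection. The functionals $\wphi_M=y^{C/6}\varphi_M$ are flat sections.

\item The linear span of the $\wphi_M$ is the space of all even flat sections, and it is invariant
under the action \eqref{eq:action} of the Jacobi group. For $v$ primary of conformal weight
$\Delta$ and charge $0$ this action reads
\begin{align*}
[\wphi_M\cdot(m,n)](v;\tau,\alpha)
&=e^{2\pi i\frac C6(m^2\tau+2m\alpha)}\,e^{2\pi i\frac C3n}\,\wphi_M(v;\tau,\alpha+m\tau+n),\\
\Bigl[\wphi_M\cdot\Bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\Bigr)\Bigr](v;\tau,\alpha)
&=(c\tau+d)^{-\Delta}\,e^{-2\pi i\frac C6\frac{c\alpha^2}{c\tau+d}}\,
\wphi_M\Bigl(v;\frac{a\tau+b}{c\tau+d},\frac{\alpha}{c\tau+d}\Bigr).
\end{align*}

\item The connection is equivariant. That is, each of the changes of coordinates
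\begin{align*}
(\tau',\alpha';t',\zeta')&=\bigl(\tau,\ \alpha+m\tau+n;\ t,\ e^{2\pi imt}\zeta\bigr),\\
(\tau',\alpha';t',\zeta')&=\Bigl(\tfrac{a\tau+b}{c\tau+d},\ \tfrac{\alpha}{c\tau+d};\
\tfrac{t}{c\tau+d},\ e^{-2\pi it\frac{c\alpha}{c\tau+d}}\zeta\Bigr),
\end{align*}
acting on functionals as in (c), carries $\nabla$ to the connection $\nabla'$ given by the same
formula in the primed variables. In particular the transforms of the $\wphi_M$ are flat.
\end{enumerate}
\end{thm*}

The finiteness conditions of \cite[\S9]{hve}, that $V$ be simple and strongly regular, imply the
ones above. The formulas in (c) are those of \cite{hve}. For general $C$ they obey the group law
only up to constant factors (Remark \ref{rem:projective}), and the word ``action'' is meant in
this sense.
\end{nolabel}

\begin{nolabel}
In \cite{hve} the invariance in (c) is quoted from Krauel and Mason \cite{km}, whose proof rests on
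Miyamoto's theorem \cite{miyamoto} and through it on Zhu's. Convergence is proved separately in
\cite{hve}, for $\alpha\notin\Z+\Z\tau$, using a Noetherian ring of quasi-Jacobi forms and a
reduction to primary vectors.

The closest recent work is that of Arakawa, Van Ekeren and Li \cite{avel}. They prove Jacobi
invariance directly for a large class of quasi-lisse vertex algebras, which our method does not
reach. Their argument uses a Noetherian ring of twisted Eisenstein series, a connection with
singularities at torsion values of $\alpha$, series expansions of its flat sections, and a new
variant of Zhu's algebra. For $\alpha=0$, Gao and Liu \cite{gl} obtain convergence from a first
order system and show that traces span by counting dimensions. They take the dimension from the
factorisation theorem.
\end{nolabel}

\begin{nolabel}
The proof below uses none of these results, nor Zhu's modularity theorem. Conformal blocks are cut
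out by functions with $f(qx)=y^kf(x)$. The customary basis of such functions, made of a normalised
theta quotient and its derivatives, has poles where $y^k\in q^{\Z}$. We use instead the
Appell--Lerch sums
\[
P_{k,l}(x)=\frac1{\Theta(x)}\sum_{n\in\Z}\frac{q^{n(n+1)/2}(-xy^{-k})^n}{(1-q^nx)^l},
\qquad l\ge0 .
\]
They form a basis for \emph{every} $(\tau,\alpha)$, and they are holomorphic in the parameters on
all of $|q|<1$, $y\ne0$, the cusp $q=0$ included.

As a result, $C_2$-cofiniteness reduces $V$ to a single finite dimensional space $W$, with
holomorphic coefficients everywhere. The traces then solve one linear system on $W$, singular only
at $q=0$, and convergence follows from a bound on its coefficients. At $(q,y)=(0,1)$ the sums
$P_{k,1}$ and $P_{k,0}$ give the relations of Zhu's algebra and its commutators. So the number of
conformal blocks is bounded by semicontinuity of rank, and the traces attain the bound. We need no
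ring of automorphic forms and no expansion of an unknown flat section.
\end{nolabel}

\begin{nolabel}
Appell--Lerch sums are classical (see \cite{zwegers}). Their use for this purpose appears to be
new, while the other ingredients are adapted from earlier work. Reduction modulo $C_2(V)$, the use
of cyclicity of the trace, and the comparison with Zhu's algebra at the cusp are from \cite{zhu};
for the last see also \cite{veh,syz}. Bounding a rank by degeneration to a nodal curve goes back to
\cite{tuy}. Lemma \ref{lem:stable} is the usual computation for Virasoro uniformisation, given for
$\alpha=0$ in \cite{syz}. Proposition \ref{prop:gauge} condenses the changes of coordinates of
\cite[\S9]{hve}. The role of queer modules is explained in \cite{ve}.

Apart from basic vertex algebra identities and classical facts on theta functions and semisimple
superalgebras, we quote only the change of coordinates formula \eqref{eq:huang} and the algebraic
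properties of Zhu's algebra listed in \ref{no:zhu}.
\end{nolabel}

\begin{nolabel}
Section \ref{sec:va} fixes notation for vertex algebras. Section \ref{sec:curves} describes the
supercurves and the functions $P_{k,l}$. Section \ref{sec:blocks} proves (a), Section
\ref{sec:connection} proves (b), and Section \ref{sec:modularity} proves (c) and (d). The estimate
that gives convergence is in the appendix.
\end{nolabel}

\section{Preliminaries on vertex algebras}\label{sec:va}

\begin{nolabel}
A \emph{topological $N=2$ vertex algebra} of central charge $C$ is a complex vertex superalgebra
$V$ with even fields $L(z)=Y(\omega,z)$, $J(z)=Y(j,z)$ and odd fields $Q(z)$, $H(z)=Y(h,z)$ that
satisfy the twisted $N=2$ relations \cite[\S3]{hve}. One requires that $L_{-1}$ be the translation
operator, and that $L_0$ and $J_0$ be diagonalisable with eigenvalues in $\Z_{\ge0}$ and $\Z$
respectively. These eigenvalues are the \emph{weight} and the \emph{charge}. The superfields are
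$Y(a,z,\theta)=Y(a,z)+\theta\,Y(Q_{-1}a,z)$. Of the relations we need
\begin{equation}\label{eq:rel}
\begin{gathered}
{}[L_m,L_n]=(m-n)L_{m+n},\qquad [J_m,J_n]=\tfrac C3m\,\delta_{m,-n},\\
[L_m,J_n]=-nJ_{m+n}+\tfrac C6(m^2+m)\delta_{m,-n},
\end{gathered}
\end{equation}
and the facts that $Q_{-1}$ raises charge by $1$ and that $Q_{-1}h=\omega+L_{-1}j$.

\emph{Homogeneous} refers to weight, charge and parity together. For $a$ of weight $\Delta_a$ we
write $Y(a,z)=\sum a_{(n)}z^{-n-1}=\sum a_nz^{-n-\Delta_a}$ and $o(a)=a_0$. Throughout, $V$ is
\emph{$C_2$-cofinite}: the span $C_2(V)$ of the vectors $a_{(-2)}b$ has finite codimension. We fix
a complement $W$ of $C_2(V)$ spanned by homogeneous vectors.
\end{nolabel}

\begin{nolabel}
The change of coordinates $\rho(t,\zeta)=(e^{2\pi it}-1,e^{2\pi it}\zeta)$ acts on $V$ by an
operator $\rho$ with $\rho^{-1}=(2\pi i)^{L_0-J_0}\exp(\pi iL_1+c_2L_2+\cdots)$, where the $c_n$
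are universal constants. One has (\cite[Thm 4.2.1]{zhu}, \cite[\S6.5]{fbz})
\begin{equation}\label{eq:huang}
Y[a,t]:=\rho^{-1}Y(\rho a,t)\rho=Y(e^{2\pi itL_0}a,e^{2\pi it}-1).
\end{equation}
Thus $(V,Y[-,t])$ is a copy of $V$. We write $L_{[n]}=\rho^{-1}L_n\rho$, and likewise for $J$ and
$Q$, so that $J_{[0]}=J_0$ and $L_{[-1]}=2\pi i(L_{-1}+L_0)$. The new superfields are
$Y[a,t,\zeta]=Y[a,t]+\zeta\,Y[Q_{[-1]}a,t]$, and the new superconformal vectors are
$\wh=\rho^{-1}h$ and $\wj=\rho^{-1}j$. By \eqref{eq:rel},
\[
\wj=2\pi i\bigl(j+\tfrac C6\vac\bigr),\qquad
\wn:=Q_{[-1]}\wh=(2\pi i)^2\omega+L_{[-1]}\wj .
\]
Since $o$ vanishes on $(L_{-1}+L_0)V$, we get
\begin{equation}\label{eq:zeromodes}
o(\wj)=2\pi i\bigl(J_0+\tfrac C6\bigr),\qquad o(\wn)=(2\pi i)^2L_0 .
\end{equation}
The modes of $Y[\wn,t]$ are $K_{[n]}=L_{[n]}-(n+1)J_{[n]}$. Again by \eqref{eq:rel}, we have
$[K_{[0]},J_{[1]}]=-J_{[1]}$ and
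\begin{equation}\label{eq:table}
\begin{gathered}
K_{[0]}\wn=2\wn,\qquad K_{[0]}\wj=\wj,\qquad K_{[1]}\wj=-\tfrac C3\vac,\qquad
K_{[n]}\wj=0\quad(n\ge2),\\
J_{[1]}\wn=\wj,\qquad J_{[1]}\wj=\tfrac C3\vac .
\end{gathered}
\end{equation}
\end{nolabel}

\begin{nolabel}
For a Laurent series $f(t)$ put $a\md f=\res_t f(t)Y[a,t]\in\End V$. In the variable
$x=e^{2\pi it}$ this reads
\begin{equation}\label{eq:x}
2\pi i\;a\md f=\res_{x=1}f\,x^{\Delta_a-1}Y(a,x-1).
\end{equation}
The translation and commutator formulas take the form
\begin{equation}\label{eq:comm}
(L_{[-1]}a)\md f=-a\md{\partial_tf},\qquad
\bigl[a\md g,b\md f\bigr]=\sum_{n\ge0}\frac1{n!}\bigl(a\md{t^n}b\bigr)\md{f\,\partial_t^ng}.
\end{equation}
\end{nolabel}

\begin{nolabel}\label{no:zhu}
Modules are supermodules $M=\bigoplus_{n\ge0}M_n$ with $a_lM_n\subset M_{n-l}$, and $V$ is
\emph{rational} if every module is a direct sum of simple ones. Simple modules are graded so that
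$M_0\neq0$. We use the following facts (\cite[\S2]{zhu}; for superalgebras \cite[\S2]{dsk}).
\begin{itemize}
\item The quotient $\Zhu(V)$ of $V$ by the span of the vectors
$\res_z(1+z)^{\Delta_a}z^{-2}Y(a,z)b$ is an associative superalgebra in which $\omega$ is central.
The supercommutator of $a$ and $b$ is the class of $\res_z(1+z)^{\Delta_a-1}Y(a,z)b$.
\item $\Zhu(V)$ acts on $M_0$ through $o$, every $\Zhu(V)$-module arises in this way, and
$M\mapsto M_0$ is a bijection on isomorphism classes of simple modules. Hence $\Zhu(V)$ is
semisimple if $V$ is rational.
\end{itemize}
The defining relations have leading term $a_{(-2)}b$, so $W$ spans $\Zhu(V)$.

Call $M$ \emph{ordinary} if there are $\lambda,\mu\in\C$ such that $L_0=\lambda+n$ on $M_n$, the
operator $J_0$ is diagonalisable with eigenvalues in $\mu+\Z$, and every $M_n$ is finite
dimensional. The next lemma is standard (cf.\ \cite{gn}).
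\end{nolabel}

\begin{lem}\label{lem:ordinary}
Simple modules are ordinary.
\end{lem}

\begin{proof}
The space $M_0$ is finite dimensional, so $M$ is generated by a joint eigenvector of $L_0$ and
$J_0$ in $M_0$. This gives $\lambda$ and $\mu$. Let $M^{\le p}$ be the span of the vectors
$a^1_{n_1}\cdots a^s_{n_s}m$ with $m\in M_0$ and $\sum\Delta_{a^l}\le p$. Modulo $M^{\le p-1}$ the
modes in such a vector supercommute, and the vector vanishes if some $a^l$ lies in $C_2(V)$. Modes
with $n_l\ge0$ can therefore be moved to the right and absorbed into $m$. By induction on $p$, the
vectors with all $a^l\in W$ and all $n_l<0$ span $M$. Those of a given degree span a finite
dimensional space.
\end{proof}

\section{Families of elliptic supercurves}\label{sec:curves}

\begin{nolabel}\label{no:curve}
Let $S=\HH\times\C$. For $(\tau,\alpha)\in S$ the supercurve $E_{\tau,\alpha}$ is the quotient of
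$\C^{1|1}$ by $(t,\zeta)\mapsto(t+1,\zeta)$ and $(t,\zeta)\mapsto(t+\tau,y\zeta)$. For $k\in\Z$ let
$F_k(\tau,\alpha)$ be the space of meromorphic functions on $\C$ with poles only in $\Z+\Z\tau$
such that
\[ f(t+1)=f(t),\qquad f(t+\tau)=y^kf(t). \]

The chiral algebra of $V$ on $E_{\tau,\alpha}$ is described in \cite[\S6]{hve}. Its sections are
the $V$-valued functions $a(t,\zeta)$ of period $1$ that are fixed by
$a(t,\zeta)\mapsto y^{-1-J_0}a(t+\tau,y\zeta)$, the factor $y^{-1}$ being the Berezinian. The
sections with poles only at the origin are thus the sums of terms $(g+\zeta f)a$, with $a$ of
charge $k$, $f\in F_k$ and $g\in F_{k+1}$. Such a term acts on the fibre $V$ at the origin by
\begin{equation}\label{eq:berezin}
\int(g+\zeta f)\,Y[a,t,\zeta]\,[dt\,d\zeta]=a\md f+(Q_{[-1]}a)\md g .
\end{equation}
Since $Q_{[-1]}a$ has charge $k+1$, the two summands are of the same kind.
\end{nolabel}

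\begin{nolabel}
We regard functions of period $1$ in $t$ as functions of $x$. Let
\[
\Theta(x)=\sum_{n\in\Z}q^{n(n+1)/2}(-x)^n=\prod_{n\ge1}(1-q^n)(1-q^nx)(1-q^{n-1}x^{-1}).
\]
It has simple zeros at $q^\Z$, and satisfies $\Theta(qx)=-(qx)^{-1}\Theta(x)$ and
$\Theta(x^{-1})=-x\Theta(x)$. The Weierstrass zeta function, corrected by a linear term so as to
have period $1$, is $\wz=\pi i+\partial_t\log\Theta$. It is odd in $t$, it has simple poles of
residue $1$ on $\Z+\Z\tau$, and
\begin{equation}\label{eq:zeta}
\wz(t+\tau)=\wz(t)-2\pi i .
\end{equation}
For $k\in\Z$ and $l\ge0$ define
\[
P_{k,l}(x)=\frac1{\Theta(x)}\sum_{n\in\Z}\frac{q^{n(n+1)/2}(-xy^{-k})^n}{(1-q^nx)^l}.
\]
Let $\DD$ be the open unit disc, and let $\cO$ be the ring of holomorphic functions of
$(q,y)\in\DD\times\C^*$.
\end{nolabel}

\begin{lem}\label{lem:P}\hfill
\begin{enumerate}
\item The Laurent coefficients of $P_{k,l}$ and $\wz$ at $x=1$ lie in $\cO$, and their Taylor
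coefficients in $q$ lie in $\C[x^{\pm1},(x-1)^{-1},y^{\pm1}]$.
\item For $l\ge1$ the leading term of $P_{k,l}$ at $x=1$ is
$(-1)^l\prod_{n\ge1}(1-q^n)^{-3}\,(x-1)^{-l-1}$.
\item For every $(\tau,\alpha)\in S$ the functions $P_{k,l}$, $l\ge0$, form a basis of
$F_k(\tau,\alpha)$.
\item At $(q,y)=(0,1)$ we have $P_{k,0}=1$ and $P_{k,1}=-x/(x-1)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n<0$ write $(1-q^nx)^{-1}=q^{|n|}/(q^{|n|}-x)$. The factor $q^{n(n+1)/2}$ makes the sum
converge locally uniformly on $\C^*\times\DD\times\C^*$ away from the zeros of $\Theta$. Near
$x=1$ only the term $n=0$ is singular, and only the factor $1-x^{-1}$ of $\Theta$ vanishes. This
gives (a) and (b). In (d), the first identity holds because $P_{k,0}=\Theta(xy^{-k})/\Theta(x)$.
The second holds because for $l=1$ only the term $n=0$ survives at $q=0$.

Replacing $x$ by $qx$ turns the $n$th term of the sum into $-(qx)^{-1}y^k$ times the $(n+1)$st.
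Hence $P_{k,l}\in F_k$. Let $f\in F_k$. By (b), after subtracting a unique combination of the
$P_{k,l}$ with $l\ge1$, we may assume that $f$ has at most simple poles. Then
$\Theta f=\sum g_nx^n$ is holomorphic on $\C^*$, and its functional equation reads
$g_{n+1}=-q^{n+1}y^{-k}g_n$. So $f=g_0P_{k,0}$, which proves (c).
\end{proof}

\section{Conformal blocks}\label{sec:blocks}

\begin{nolabel}
A \emph{conformal block} on $E_{\tau,\alpha}$ is a functional on $V$ that vanishes on the images of
the operators \eqref{eq:berezin}. Equivalently, it vanishes on
\[
R(\tau,\alpha)=\operatorname{span}\{a\md fb\;:\;a,b\in V,\ J_0a=ka,\ f\in F_k(\tau,\alpha),\
k\in\Z\}.
\]
Let $\cR_0\subset V\otimes\cO$ be the $\cO$-span of the elements $a\md{P_{k,l}}b$ with $a$ of
charge $k$. By Lemma \ref{lem:P}(c), the values of its elements at $(\tau,\alpha)$ make up exactly
$R(\tau,\alpha)$.
\end{nolabel}

\begin{lem}\label{lem:reduce}
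There is an even $\cO$-linear projection $\pr:V\otimes\cO\to W\otimes\cO$ such that
$v-\pr v\in\cR_0$ for all $v$.
\end{lem}

\begin{proof}
Let $a,b$ be homogeneous, with $a$ of charge $k$. By \eqref{eq:x} and Lemma \ref{lem:P}(b), the
element $a\md{P_{k,1}}b$ is a unit of $\cO$ times $a_{(-2)}b$, plus terms of lower weight. By
induction on weight, every homogeneous vector is congruent modulo $\cR_0$ to an element of
$W\otimes\cO$ of the same parity. Define $\pr$ accordingly on a homogeneous basis of $C_2(V)$, and
as the identity on $W$.
\end{proof}

\begin{nolabel}
Let $M$ be an ordinary module. For the moment $\varphi_M(v)$ is a formal series in
$q^\lambda y^\mu\,\C[y^{\pm1}][[q]]$. Taylor expansion in $q$ embeds $\cO$ in the ring
$\widehat\cO$ of formal power series in $q$ whose coefficients are holomorphic functions on $\C^*$.
We extend $\varphi_M$ to an $\cO$-linear map $V\otimes\cO\to q^\lambda y^\mu\widehat\cO$.
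\end{nolabel}

\begin{lem}\label{lem:trace}
As formal series, $\varphi_M(\cR_0)=0$, and for $a$ of charge $0$
\begin{equation}\label{eq:insert}
\varphi_M\bigl(a\md\wz b\bigr)=\str_Mo(a)o(b)\,q^{L_0}y^{J_0}.
\end{equation}
\end{lem}

\begin{proof}
Let $a,b$ be homogeneous, with $a$ of charge $k$. Let $\epsilon=-1$ if both are odd, and
$\epsilon=1$ otherwise. Suppose first that $f\in\C[x^{\pm1},(x-1)^{-1}]$, with expansions
$\sum f^+_nx^n$ in $|x|>1$ and $\sum f^-_nx^n$ in $0<|x|<1$. By \eqref{eq:x}, the weight preserving
part of the Borcherds identity on $M$ is
\begin{equation}\label{eq:borcherds}
2\pi i\;o\bigl(a\md fb\bigr)=\sum_{n\in\Z}\bigl(f^+_n\,a_nb_{-n}-\epsilon f^-_n\,b_{-n}a_n\bigr),
\end{equation}
and the sum is finite on each $M_s$.

Now let $f=P_{k,l}$, or let $f=\wz$ and $k=0$. Let $f^+_n$ and $f^-_n$ be its Laurent coefficients
in the annuli $1<|x|<|q|^{-1}$ and $|q|<|x|<1$. These are integrals over fixed circles when $q$ is
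small, so they may be expanded in $q$ term by term. By Lemma \ref{lem:P}(a) we may apply
\eqref{eq:borcherds} to each Taylor coefficient of $f$, and so it holds for $f$.

Put $T_n=\str_Ma_nb_{-n}q^{L_0}y^{J_0}$. The mode $a_n$ lowers $L_0$ by $n$ and raises $J_0$ by
$k$, so cyclicity of the supertrace gives
$\epsilon\str_Mb_{-n}a_nq^{L_0}y^{J_0}=q^ny^{-k}T_n$. Therefore
\[
2\pi i\,\varphi_M\bigl(a\md fb\bigr)=\sum_{n\in\Z}\bigl(f_n^+-y^{-k}q^nf_n^-\bigr)T_n ,
\]
where finitely many $n$ contribute to each power of $q$. The expression in parentheses is the $n$th
Laurent coefficient of $f(x)-y^{-k}f(qx)$ in $1<|x|<|q|^{-1}$. This function is $0$ for
$f=P_{k,l}$, and it is $2\pi i$ for $f=\wz$.
\end{proof}

\begin{nolabel}\label{no:parta}
Taking $a=\wn$ and $a=\wj$ in \eqref{eq:insert} and using \eqref{eq:zeromodes}, we find that
$\wphi_M=y^{C/6}\varphi_M$ satisfies
\begin{equation}\label{eq:ode}
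\partial_\tau\wphi_M(b)=\frac1{2\pi i}\,\wphi_M\bigl(\wn\md\wz b\bigr),\qquad
\partial_\alpha\wphi_M(b)=\wphi_M\bigl(\wj\md\wz b\bigr).
\end{equation}
In the appendix we deduce from these formal identities that every $\varphi_M(v)$ converges on $S$.
Hence Lemma \ref{lem:trace} and \eqref{eq:ode} are identities of holomorphic functions. In
particular $\varphi_M$ vanishes on $R(\tau,\alpha)$ at every point of $S$. Together with Lemma
\ref{lem:ordinary}, this proves part (a) of the Theorem.
\end{nolabel}

\section{The connection}\label{sec:connection}

\begin{nolabel}
Let $\cO_S$ be the ring of holomorphic functions on $S$. By \eqref{eq:berezin}, the connection of
the Theorem acts on $V\otimes\cO_S$ as
\[
\nabla=d+A,\qquad A=\varpi\md\wz,\qquad \varpi=\wn\,\frac{d\tau}{2\pi i}+\wj\,d\alpha .
\]
It acts dually on holomorphic families of functionals, and $\varphi$ is \emph{flat} if
$d\varphi(b)=\varphi(Ab)$ for all $b\in V$. Thus \eqref{eq:ode} says that $\wphi_M$ is flat.

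A \emph{family in $F_k$} is a function $f(t;\tau,\alpha)$ that lies in $F_k(\tau,\alpha)$ at each
point of $S$, and whose product with some power of $\Theta$ is holomorphic on $\C\times S$. Let
$\cR\subset V\otimes\cO_S$ be the $\cO_S$-span of the elements $a\md fb$, with $a$ of charge $k$
and $f$ a family in $F_k$. It contains $\cR_0$, and its values at a point $p\in S$ make up $R(p)$.
\end{nolabel}

\begin{lem}\label{lem:stable}
The operators $\nabla_\tau$ and $\nabla_\alpha$ preserve $\cR$, and
$[\nabla_\tau,\nabla_\alpha]$ takes values in $\cR$.
\end{lem}

\begin{proof}
Fix $k$ and put
\[
D_\tau=\partial_\tau-\frac1{2\pi i}\wz\,\partial_t,\qquad D_\alpha=\partial_\alpha+k\wz .
\]
By \eqref{eq:zeta} and the chain rule, both commute with the shift $f(t)\mapsto y^{-k}f(t+\tau)$.
So they preserve families in $F_k$. For $a$ of charge $k$, formula \eqref{eq:comm} gives
\begin{align*}
\bigl[\nabla_\alpha,a\md f\bigr]
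&=a\md{D_\alpha f}+\sum_{n\ge1}\frac1{n!}(J_{[n]}a)\md{f\,\partial_t^n\wz},\\
\bigl[\nabla_\tau,a\md f\bigr]
&=a\md{D_\tau f}+\frac1{2\pi i}\Bigl(-a\md{f\,\partial_t\wz}
+\sum_{n\ge1}\frac1{n!}(K_{[n-1]}a)\md{f\,\partial_t^n\wz}\Bigr).
\end{align*}
The functions $\partial_t^n\wz$, $n\ge1$, are elliptic, and $J_{[n]}$, $K_{[n]}$ preserve charge.
So if $f$ is a family in $F_k$, every term on the right takes values in $\cR$. This proves the
first claim.

Since $\wz$ does not depend on $\alpha$, we have
$[\nabla_\tau,\nabla_\alpha]=[\nabla_\tau,\wj\md\wz]$. Apply the second formula with $a=\wj$ and
$f=\wz$. By \eqref{eq:table} the expression in parentheses reduces to
$-\frac C6\res_t\wz\,\partial_t^2\wz$, which vanishes as the residue of an even function. So the
curvature is $\wj\md{D_\tau\wz}$. Finally $D_\tau\wz$ is elliptic, because $D_\tau$ commutes with
the shift and kills constants.
\end{proof}

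\begin{prop}\label{prop:bundle}
The conformal blocks form a holomorphic vector bundle on $S$, on which $\nabla$ induces a flat
connection. Evaluation at any $p\in S$ identifies the flat sections with the conformal blocks at
$p$.
\end{prop}

\begin{proof}
Extend $\pr$ linearly over $\cO_S$, and put $\cN=\pr\cR\subset\cR$. By Lemma \ref{lem:reduce},
restriction to $W$ identifies the conformal blocks at $p$ with the annihilator
$\cN(p)^\perp\subset W^*$, the inverse being $\psi\mapsto\psi\circ\pr$. By Lemma
\ref{lem:stable}, the connection $\nabla^W=\pr\circ\nabla$ on the trivial bundle $W$ preserves
$\cN$, and its curvature takes values in $\cN$.

Let $\psi$ be a section of $W^*$ that is parallel along the part of a complex line lying in $S$,
and let $s$ be a coordinate on the line. For $u\in\cN$ we have
$\partial_s^n\psi(u)=\psi\bigl((\nabla^W_s)^nu\bigr)$. If $\psi$ annihilates $\cN(p)$ at one point
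$p$, then $\psi(u)$ vanishes to infinite order there, hence identically. So parallel transport
carries the spaces $\cN(p)^\perp$ onto one another. They therefore form a subbundle, which the dual
connection preserves and on which its curvature is zero. A section $\psi$ of this subbundle is
parallel exactly when $\psi\circ\pr$ is flat, since $\nabla(b-\pr b)$ lies in $\cR$. The last claim
holds because $S$ is simply connected.
\end{proof}

Together with \ref{no:parta}, this proves part (b) of the Theorem. All the constructions respect
parity, so the Proposition also holds for the \emph{even} conformal blocks, those that vanish on
$V_{\bar1}$.

\section{Modularity}\label{sec:modularity}

\begin{nolabel}
Let $g$ be an element of $\Z^2$ or of $SL(2,\Z)$. Both changes of coordinates in part (d) have the
form $(t',\zeta')=(t/\gamma,e^{\beta t}\zeta)$. We attach to $g$ the following functions on $S$:
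\[
\begin{array}{c|ccc}
g&\gamma&\beta&\kappa\\\hline
(m,n)&1&2\pi im&2\pi i\frac C6(m^2\tau+2m\alpha+2n)\rule{0pt}{3ex}\\[1ex]
\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)&c\tau+d&-2\pi ic\alpha/\gamma&
-2\pi i\frac C6c\alpha^2/\gamma
\end{array}
\]
Setting $c=0$ in the first case, we have in both cases
\begin{equation}\label{eq:diffs}
\begin{gathered}
d\gamma=c\,d\tau,\qquad d\tau'=\gamma^{-2}d\tau,\qquad
\gamma\,d\alpha'=d\alpha+\beta\frac{d\tau}{2\pi i},\\
d\beta=-2\pi ic\,d\alpha',\qquad
d\kappa=\frac C3\beta\,d\alpha+\frac C6\beta^2\frac{d\tau}{2\pi i}.
\end{gathered}
\end{equation}
The action of $g$ on families of functionals is
\begin{equation}\label{eq:action}
[\varphi\cdot g](v;\tau,\alpha)=e^{\kappa}\,\varphi(Uv;\tau',\alpha'),\qquad
U=\gamma^{-K_{[0]}}e^{\beta J_{[1]}} .
\end{equation}
The operator $U$ is the $\sigma^{-1}$ of \cite[\S9]{hve}. It is well defined because $K_{[0]}$ is
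diagonalisable with integer eigenvalues and $J_{[1]}$ is locally nilpotent. If $v$ is primary of
weight $\Delta$ and charge $0$, then $\rho v$ is a multiple of $v$. So $Uv=\gamma^{-\Delta}v$, and
\eqref{eq:action} becomes the pair of formulas in part (c).
\end{nolabel}

\begin{prop}\label{prop:gauge}
The operator $U$ maps $R(\tau,\alpha)$ into $R(\tau',\alpha')$, and
\[ \nabla'\circ e^\kappa U=e^\kappa U\circ\nabla , \]
where $\nabla'=d+A'$ is the connection in the variables $\tau',\alpha'$. Consequently
$\varphi\mapsto\varphi\cdot g$ preserves the space of even flat sections of the bundle of conformal
blocks.
\end{prop}

\begin{proof}
Let $v$ have charge $k$. The commutator formula gives
$e^{\beta J_{[1]}}Y[v,t]e^{-\beta J_{[1]}}=e^{k\beta t}Y[e^{\beta J_{[1]}}v,t]$, and conjugation by
$\gamma^{-K_{[0]}}$ sends $Y[v,t]$ to $Y[\gamma^{-K_{[0]}}v,t/\gamma]$. Hence
\begin{equation}\label{eq:conj}
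U\,v\md f\,U^{-1}=(Uv)\md{f^g},\qquad f^g(t)=\gamma\,e^{k\beta\gamma t}f(\gamma t).
\end{equation}
Let $f\in F_k(\tau,\alpha)$. For $g=(m,n)$ it is clear that $f^g\in F_k(\tau',\alpha')$. For a
matrix $g$, the shifts of $t$ by $1$ and $\tau'$ move $\gamma t$ by $c\tau+d$ and $a\tau+b$. They
therefore multiply $f^g$ by $e^{k\beta\gamma}y^{kc}=1$ and by
$e^{k\beta\gamma\tau'}y^{ka}=e^{2\pi ik\alpha'}$. So again $f^g\in F_k(\tau',\alpha')$, and the
first claim follows.

For the second claim we need two identities:
\[
\gamma\,\wz(\gamma t;\tau)=\wz(t;\tau')-2\pi ic\gamma t,\qquad U\varpi=\varpi'+d\kappa\,\vac .
\]
The two sides of the first are odd, have the same polar parts, and by \eqref{eq:zeta} have the same
increments under the shifts by $1$ and $\tau'$. So they are equal. The second follows from
\eqref{eq:diffs}, since by \eqref{eq:table}
\[
U\wj=\gamma^{-1}\wj+\tfrac C3\beta\vac,\qquad
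U\wn=\gamma^{-2}\wn+\gamma^{-1}\beta\wj+\tfrac C6\beta^2\vac .
\]
Insert both identities into \eqref{eq:conj}, and use $\wn\md t=K_{[0]}$, $\wj\md t=J_{[1]}$ and
\eqref{eq:diffs}. This gives
\begin{align*}
UAU^{-1}&=A'+d\kappa-c\gamma\bigl(K_{[0]}\,d\tau'+2\pi iJ_{[1]}\,d\alpha'\bigr)\\
&=A'+d\kappa-\frac{d\gamma}\gamma K_{[0]}+\gamma\,d\beta\,J_{[1]}\\
&=A'+d\kappa+(dU)U^{-1},
\end{align*}
where the last step uses $\gamma^{-K_{[0]}}J_{[1]}\gamma^{K_{[0]}}=\gamma J_{[1]}$. This is the
second claim.
\end{proof}

This proves part (d) of the Theorem. Part (c) now follows from the next result, which is the only
place where rationality is used.

\begin{thm}\label{thm:span}
If $V$ is rational, then the $\wphi_M$ with $M$ simple span the space of even flat sections of the
bundle of conformal blocks.
\end{thm}

\begin{proof}
The superalgebra $\Zhu(V)$ is finite dimensional and semisimple. So it is a product of matrix
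superalgebras and of queer superalgebras $\End(\C^n)\otimes\C[\xi]$, with $\xi$ odd and $\xi^2=1$
\cite{wall}. Write the matrix factors as $\End M^1_0,\dots,\End M^r_0$, where $M^1,\dots,M^r$ are
simple $V$-modules. Up to scale, a matrix factor has one even functional that vanishes on
supercommutators, namely the supertrace. A queer factor has none, since $[\xi,\xi u]=2u$ for even
$u$. So the even part of $\Zhu(V)/[\Zhu(V),\Zhu(V)]$ has dimension $r$.

\emph{There are at most $r$ independent even flat sections.} For $p\in\DD\times\C^*$, Lemma
\ref{lem:reduce} identifies $V/\cR_0(p)$ with $W/(\pr\cR_0)(p)$. Let $\delta(p)$ be the dimension
of the even part of this space. Finitely many $W$-valued holomorphic functions that are independent
at a point remain so nearby, so $\delta$ is upper semicontinuous. At $p=(0,1)$, Lemma
\ref{lem:P}(d) and \eqref{eq:x} give
\[
2\pi i\;a\md{P_{k,1}}b=-\res_z\frac{(1+z)^{\Delta_a}}{z^2}Y(a,z)b,\qquad
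2\pi i\;a\md{P_{k,0}}b=\res_z(1+z)^{\Delta_a-1}Y(a,z)b .
\]
By \ref{no:zhu}, $V/\cR_0(0,1)$ is therefore a quotient of $\Zhu(V)/[\Zhu(V),\Zhu(V)]$. Hence
$\delta(0,1)\le r$, and so $\delta(q,1)\le r$ for some $q\ne0$. At the corresponding point of $S$
the even conformal blocks have dimension at most $r$. The claim follows from Proposition
\ref{prop:bundle}.

\emph{The traces supply $r$ of them.} Every $\wphi_M$ is an even flat section by \ref{no:parta}.
Suppose that $\sum_sc_s\wphi_{M^s}=0$, with not all $c_s$ zero. Let $\lambda_s$ be the eigenvalue
of $L_0$ on $M^s_0$, and renumber so that $c_1\ne0$ and $\operatorname{Re}\lambda_1$ is minimal
among the $s$ with $c_s\ne0$. Choose $v\in V$ such that $o(v)$ is an even projection of rank one on
$M^1_0$ and is zero on the other $M^s_0$. At $\alpha=0$ we have
$\wphi_{M^s}(v)=q^{\lambda_s}(\pm\delta_{s,1}+O(q))$. Divide the relation by $q^{\lambda_1}$ and
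let $\tau\to i\infty$ along the imaginary axis. This gives $c_1=0$, a contradiction.
\end{proof}

\begin{rem}\label{rem:projective}
The operators \eqref{eq:action} obey the group law up to constants. Indeed, a composite of them
again has the form \eqref{eq:action}, with parameters composing as $\gamma=\gamma_1\gamma_2$ and
$\beta=\beta_1+\beta_2/\gamma_1$. It again satisfies
$\gamma\,d\alpha'=d\alpha+\beta\,d\tau/2\pi i$ and the identity of Proposition \ref{prop:gauge}. If
it acts trivially on $S$, the first of these gives $\gamma=1$ and $\beta=0$, and the second then
gives $d\kappa=0$.

When $C/6\in\Z$ the constants are $1$, since $e^\kappa$ is then the usual automorphy factor of
index $C/6$ \cite[\S1]{ez}. In general they cannot be removed, because the operators of $(1,0)$ and
$(0,1)$ commute only up to the factor $e^{2\pi iC/3}$.
\end{rem}

\appendix
\section{Convergence of trace functions}

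This appendix uses only Lemma \ref{lem:reduce} and the formal identities of Lemma \ref{lem:trace}
and \eqref{eq:ode}. Rationality is not assumed.

\begin{thm}
Let $M$ be an ordinary module and let $v\in V$. Then $q^{-\lambda}y^{-\mu}\varphi_M(v)$ converges
absolutely and locally uniformly on $\DD\times\C^*$.
\end{thm}

\begin{proof}
Let $\Phi=\sum_{n\ge0}\Phi_n(y)q^n$ be the restriction of $q^{-\lambda}y^{-\mu}\varphi_M$ to $W$.
Since $\varphi_M=\varphi_M\circ\pr$, the first equation of \eqref{eq:ode} becomes
\[
(q\partial_q+\lambda)\Phi=\Phi B,\qquad
B=\sum_{n\ge0}B_n(y)q^n=(2\pi i)^{-2}\,\pr\circ\,\wn\md\wz\big|_W\in\End W\otimes\cO .
\]
That is, $(n+\lambda)\Phi_n=\sum_{s=0}^n\Phi_{n-s}B_s$.

Fix $0<\varrho<1$ and a compact subset of $\C^*$, and take supremum norms over that subset. By
Cauchy's estimates $N=\sum_s\|B_s\|\varrho^s$ is finite. The numbers $e_n=\|\Phi_n\|\varrho^n$
satisfy
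\[ |n+\lambda|\,e_n\le N\max_{s\le n}e_s . \]
So $e_n\le\max_{s<n}e_s$ as soon as $|n+\lambda|>N$, and the sequence $e_n$ is bounded. Hence
$\Phi$ has coefficients in $\cO$, and $q^{-\lambda}y^{-\mu}\varphi_M(v)=\Phi(\pr v)$ lies in $\cO$
as well. The double series in $q$ and $y$ is the Taylor--Laurent expansion of this holomorphic
function on $\DD\times\C^*$, so it converges absolutely and locally uniformly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{avel} T.~Arakawa, J.~Van Ekeren and H.~Li,
\emph{Modular invariance of characters of quasi-lisse vertex algebras}, arXiv:2605.29921.

\bibitem{dsk} A.~De Sole and V.~G.~Kac,
\emph{Finite vs affine $W$-algebras}, Japan. J. Math. \textbf{1} (2006), 137--261.

\bibitem{ez} M.~Eichler and D.~Zagier,
\emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem{fbz} E.~Frenkel and D.~Ben-Zvi,
\emph{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.

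\bibitem{gn} M.~Gaberdiel and A.~Neitzke,
\emph{Rationality, quasirationality and finite $W$-algebras},
Comm. Math. Phys. \textbf{238} (2003), 305--331.

\bibitem{gl} X.~Gao and J.~Liu,
\emph{Trace-function frames and modularity of genus-one conformal blocks}, arXiv:2508.01294.

\bibitem{hve} R.~Heluani and J.~Van Ekeren,
\emph{Characters of topological $N=2$ vertex algebras are Jacobi forms on the moduli space of
elliptic supercurves}, Adv. Math. \textbf{302} (2016), 551--627; arXiv:1405.6128, whose numbering
we follow.

\bibitem{km} M.~Krauel and G.~Mason,
\emph{Jacobi trace functions in the theory of vertex operator algebras}, arXiv:1309.5720.

\bibitem{miyamoto} M.~Miyamoto,
\emph{A modular invariance on the theta functions defined on vertex operator algebras},
Duke Math. J. \textbf{101} (2000), 221--236.

\bibitem{syz} P.~Shan, W.~Yan and Y.~Zhu,
\emph{Elliptic coinvariants of quasi-lisse vertex operator algebras}, arXiv:2611.36266.

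\bibitem{tuy} A.~Tsuchiya, K.~Ueno and Y.~Yamada,
\emph{Conformal field theory on universal family of stable curves with gauge symmetries},
Adv. Stud. Pure Math. \textbf{19} (1989), 459--566.

\bibitem{ve} J.~Van Ekeren,
\emph{Modular invariance for twisted modules over a vertex operator superalgebra},
Comm. Math. Phys. \textbf{322} (2013), 333--371.

\bibitem{veh} J.~Van Ekeren and R.~Heluani,
\emph{Chiral homology of elliptic curves and the Zhu algebra}, arXiv:1804.00017.

\bibitem{wall} C.~T.~C.~Wall,
\emph{Graded Brauer groups}, J. Reine Angew. Math. \textbf{213} (1964), 187--199.

\bibitem{zhu} Y.~Zhu,
\emph{Modular invariance of characters of vertex operator algebras},
J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\bibitem{zwegers} S.~Zwegers,
\emph{Mock theta functions}, Ph.D. thesis, Utrecht University, 2002.

\end{thebibliography}
\end{document}
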